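\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\mb}{\,|\,}
\newcommand{\rl}[1]{\mathbf{#1}}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title{One decomposition for all five Egge triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each $\tau\in\{246135,254613,524361,546132,263514\}$, the large Schr\"oder numbers count the permutations that avoid $2143$, $3142$ and $\tau$. This was conjectured by Egge, and proved by Burstein and Pantone in one case and by Bloom and Burstein in the other four. We give a short proof of all five cases from a single decomposition. It needs neither simple permutations nor computer algebra.
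\end{abstract}

\section{Introduction}

We identify a word of distinct numbers with the permutation order isomorphic to it. A permutation \emph{contains} the \emph{pattern} $\tau$ if, under this identification, $\tau$ is one of its subsequences, and it \emph{avoids} $\tau$ otherwise. The permutations avoiding every pattern in a set $T$ form the class $\Av(T)$, and those of length $n$ form $\Av_n(T)$. We abbreviate $\Av(2143,3142,\tau)$ to $\CC(\tau)$.

Sets of patterns whose classes have the same counting sequence are called \emph{Wilf-equivalent}. The following theorem, conjectured by Egge~\cite{Egge} in 2012, gives five triples that are Wilf-equivalent to the pair $\{2413,3142\}$. These were among the first known \emph{unbalanced} equivalences between finite sets, meaning that the two sides do not have equally many patterns of each length.

\begin{theorem}[\cite{BB,BP}]\label{thm:main}
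If $\tau\in\{246135,254613,524361,546132,263514\}$, then
\[
\sum_{n\ge 0}|\Av_n(2143,3142,\tau)|\,x^n=\frac{3-x-\sqrt{1-6x+x^2}}{2}.
\]
\end{theorem}

The only earlier proof we know of is divided between two papers. Burstein and Pantone~\cite{BP} treat $246135$ by identifying the simple permutations of the class and counting them with a method of Albert and Vatter~\cite{AV}. Bloom and Burstein~\cite{BB} also use simple permutations for $263514$, which leads them to a three-variable enumeration of $\Av(132)$. Both arguments end with a verification by computer algebra. For the remaining three patterns, Bloom and Burstein decompose along left-to-right maxima and apply the kernel method, in two cases after a separate two-variable enumeration of $\CC(4132)$.

We obtain all five cases by cutting a permutation horizontally at an entry of its initial increasing run. Cutting at the \emph{last} entry of that run gives the decomposition of~\cite[Section~1]{BB}. If any entry of the run is allowed, then the part above the cut, rotated by $180^\circ$, is an object of the same kind as the whole, and this recursion does the work of the simple permutations. A related device, placing blocks in the strips between the entries of a monotone run, occurs in Miner and Pantone's enumeration~\cite{MP} of $\Av(2413,3412)$, the reverse of $\Av(2143,3142)$.

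Section~\ref{sec:three} treats $254613$, $524361$ and $546132$. It condenses the approach of~\cite{BB} into one equation: the necessary conditions on blocks, the Catalan substitution and the use of the kernel method all come from that paper. Sections~\ref{sec:263514} and~\ref{sec:246135} give new arguments for $263514$ and $246135$. The only result we assume is the classical one~\cite[Section~2.2.1]{Knuth} that the generating function $C(z)$ of $\Av(132)$ satisfies $C=1+zC^2$.

Throughout, $F$ is the generating function by length of the class $\CC(\tau)$ under discussion, and the series $g$, which has no constant term, is defined by $F=1/(1-g)$. In each case we will prove that
\begin{equation}\label{eq:goal}
g=x+\frac{g^2}{1-g},\qquad\text{or equivalently}\qquad g(1-2g)=x(1-g).
\end{equation}
This says that $F^2+(x-3)F+2=0$, and the theorem follows because $F(0)=1$. All series are formal power series in $x$ and $y$, and from now on we display only their dependence on $y$.

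The rest of this section sets up the decomposition. For words $\sigma$ and $\sigma'$, we write $\sigma<\sigma'$ if every entry of $\sigma$ is less than every entry of $\sigma'$. The concatenation $\sigma\sigma'$ is the \emph{sum} $\sigma\oplus\sigma'$ if $\sigma<\sigma'$, and the \emph{skew sum} $\sigma\ominus\sigma'$ if $\sigma>\sigma'$. To \emph{rotate} a word is to reverse the order of both its positions and its values. Rotation fixes $2143$ and $3142$.

We will work with words divided in two by a bar. Such a word lies in a class if it does so with the bar erased. It \emph{contains} $\sigma\mb\sigma'$ if it has an occurrence of $\sigma\sigma'$ in which $\sigma$ is left of the bar and $\sigma'$ is right of it. A \emph{marked permutation} is a divided word $\lambda\mb\omega$ in which $\lambda$ is increasing. Either side may be empty. The entries of $\lambda$ are called \emph{marked}, and in generating functions $\lambda\mb\omega$ has weight $y^{|\lambda|}x^{|\omega|}$.

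A marked permutation $\lambda\mb\omega$ is \emph{trivial} if $\lambda<\omega$, and \emph{reduced} if it is empty or its smallest entry is unmarked. If membership in a set is unaffected by adding or deleting a marked smallest entry, then multiplying its generating function by $1-y$ gives that of its reduced members. We use this without comment for sets defined by avoiding patterns in which a marked smallest entry can play no role.

Consider a nontrivial marked permutation, and let $p$ be its last marked entry. Call an entry \emph{low} if it is less than $p$ and \emph{high} if it is greater than $p$. Some unmarked entry is low, so the word has a unique expression
\begin{equation}\label{eq:form}
\lambda\,p\;\big|\;\alpha\ \beta^0\ q_1\,\beta^1\ q_2\,\beta^2\,\cdots\, q_m\,\beta^m\qquad(m\ge0),
\end{equation}
where $\alpha$ is a word of high entries, each $q_i$ is a single high entry, each $\beta^i$ is a word of low entries, and $\beta^0$ is nonempty. The other words may be empty. We call \eqref{eq:form} \emph{stacked} if
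\[
q_1<\cdots<q_m\qquad\text{and}\qquad \beta^i>\beta^j\ \text{ whenever } i<j.
\]
In that case, let $\lambda^i$ consist of those entries $r$ of $\lambda$ for which the largest unmarked entry less than $r$ belongs to $\beta^i$. The remaining entries of $\lambda$ are less than all unmarked entries, and we call them \emph{idle}. The reduced marked permutation $\lambda^i\mb\beta^i$ is \emph{block $i$}, and $\alpha\mb q_1\cdots q_m$ is the \emph{cap}; see Figure~\ref{fig:stacked}. The rotated cap is a marked permutation with $m$ marked entries. For example, $136\mb857249$ has $p=6$, idle entry $1$ and cap $8\mb79$, and its blocks are $\mb5$, then $3\mb24$, then an empty block.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.45]
\fill[blue!8!white] (-1.6,5.6) rectangle (9,7.5);
\fill[blue!8!white] (-1.6,3.5) rectangle (12.7,5.4);
\fill[blue!8!white] (-1.6,0) rectangle (19.5,1.9);
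\draw[very thick] (0,-1) -- (2,7.4);
\node at (-0.7,6.5) {$\lambda^0$};
\node at (-0.7,4.4) {$\lambda^1$};
\node at (-0.7,0.9) {$\lambda^m$};
\node at (-1,-0.6) {\small idle};
\draw[dashed] (-1.6,8) -- (20,8);
\node at (2.15,8) {$\times$};
\node at (1.7,8.7) {$p$};
\draw[thick] (3,-1) -- (3,12);
\draw[fill=blue!30!white] (3.5,8.5) rectangle (6,11.7);
\node at (4.75,10.1) {$\alpha$};
\draw[fill=blue!30!white] (6.5,5.6) rectangle (9,7.5);
\node at (7.75,6.55) {$\beta^0$};
\draw[fill=blue!30!white] (10.2,3.5) rectangle (12.7,5.4);
\node at (11.45,4.45) {$\beta^1$};
\draw[fill=blue!30!white] (17,0) rectangle (19.5,1.9);
\node at (18.25,0.95) {$\beta^m$};
\node at (14.9,2.9) {$\ddots$};
\node at (9.6,9) {$\times$};   \node at (9.6,9.8) {$q_1$};
\node at (13.3,9.9) {$\times$};  \node at (13.3,10.7) {$q_2$};
\node at (14.9,10.4) {$\cdots$};
\node at (16.4,11) {$\times$};  \node at (16.4,11.8) {$q_m$};
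\end{tikzpicture}
\caption{A stacked marked permutation. The shaded bands are the blocks, and the entries above the dashed line form the cap.}
\label{fig:stacked}
\end{center}
\end{figure}

In increasing order of value, a stacked permutation consists of the idle entries, blocks $m,m-1,\dots,0$, the entry $p$, and the cap. We will often use the following two consequences of the definition, one about positions and one about values.
\begin{itemize}
\item[(P)] If $u$ is in $\beta^i$ and $v$ is a larger low entry to its right, then $v$ is in $\beta^i$, and so is every entry positioned between $u$ and $v$.
\item[(V)] An entry whose value is between those of two entries of $\beta^i$ belongs to block $i$.
\end{itemize}
Note also that an entry with a larger entry to its left is never marked.

\begin{lemma}\label{lem:structure}
A nontrivial marked permutation lies in $\Av(2143,3142)$ if and only if it is stacked and its cap and all its blocks lie in $\Av(2143,3142)$.
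\end{lemma}

\begin{proof}
Let $i<j$. If $q_i>q_j$, then $p\,u\,q_i\,q_j$ is a $2143$ for any $u$ in $\beta^0$. If $u<v$ with $u$ in $\beta^i$ and $v$ in $\beta^j$, then $p\,u\,q_j\,v$ is a $3142$. As the cap and blocks are subsequences, the conditions are necessary.

Conversely, let $abcd$ be an occurrence of either pattern in a stacked permutation, so that $b<a<c$ and $b<d<c$. Then $b$ is unmarked. If $b$ is high, all four entries are in the cap. Otherwise $b$ is in some $\beta^i$. In this case $d$ is low, or else $c\,d$ would be a decreasing pair among the $q_j$. So $c$ and $d$ are in $\beta^i$ by (P), and $a$ is in block $i$ by (V).
\end{proof}

\begin{lemma}\label{lem:count}
Take two sets of reduced marked permutations, both containing the empty one, with generating functions $G_0$ and $G$, and a set of marked permutations with generating function $V(y)$. The stacked permutations having block $0$ in the first set, all other blocks in the second, and rotated cap in the third have generating function
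\[
\frac{y}{1-y}\,(G_0-1)\,V(xG).
\]
\end{lemma}

\begin{proof}
Choose a number of idle entries, a cap $\alpha\mb q_1\cdots q_m$, and $m+1$ reduced blocks, of which block $0$ is nonempty. Exactly one stacked permutation has these parts: its values are arranged in the order listed above, and its positions as in \eqref{eq:form}. The idle entries and $p$ contribute $y/(1-y)$, and block $0$ contributes $G_0-1$. Each marked entry of the rotated cap becomes an unmarked entry $q_i$ accompanied by a block, so its weight $y$ is replaced by $xG$.
\end{proof}

One small family will supply the blocks in two of our cases and the cap in a third.

\begin{lemma}\label{lem:213}
Let $\tau\in\{254613,246135,362415\}$. The marked permutations in $\CC(\tau)$ that avoid $2\mb13$ have generating function $1/(1-y-g)$.
\end{lemma}

\begin{proof}
A marked permutation $r_1\cdots r_k\mb\omega$ avoids $2\mb13$ exactly when $\omega=\omega^k\cdots\omega^1\omega^0$ for possibly empty words with $\omega^0<r_1<\omega^1<\cdots<r_k<\omega^k$. The underlying permutation is then built from $\omega^k$ by the steps $\sigma\mapsto(1\oplus\sigma)\ominus\omega^i$ for $i=k-1,\dots,0$. None of $2143$, $3142$ and $\tau$ begins with $1$ or is a skew sum of nonempty permutations, so the result lies in $\CC(\tau)$ if and only if every $\omega^i$ does. The generating function is therefore $\sum_{k\ge0}y^kF^{k+1}=1/(1-g-y)$.
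\end{proof}

When we discuss an occurrence of a pattern, $\rl1,\rl2,\dots$ denote the entries that play the roles of $1,2,\dots$.

\section{The classes $\CC(254613)$, $\CC(524361)$ and $\CC(546132)$}\label{sec:three}

Let $\tau$ be one of these three patterns. By marking the whole initial increasing run, we identify the permutations that are not increasing with the words \eqref{eq:form} in which $\alpha$ is empty. If such a word is stacked, then its cap is increasing, and every entry with a larger entry to its left belongs to some $\beta^i$.

\begin{lemma}\label{lem:three}
A stacked permutation with $\alpha$ empty lies in $\CC(\tau)$ if and only if all its blocks lie in $\CC(\tau)$ and
\begin{itemize}
\item[(a)] for $\tau=254613$, all blocks except possibly block $0$ avoid $2\mb13$;
\item[(b)] for $\tau=546132$, all blocks except possibly block $0$ avoid $\mb132$;
\item[(c)] for $\tau=524361$, all blocks except possibly the last nonempty one avoid $\mb132$.
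\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (b), an occurrence of the forbidden pattern in block $j\ge1$ forms $\tau$ together with $p$, an entry of $\beta^0$, and $q_j$. In (c), if $i<j$ and $\beta^j$ is nonempty, then a $132$ in $\beta^i$ forms $\tau$ together with $p$, $q_j$, and an entry of $\beta^j$. So the conditions are necessary.

Now assume that they hold. Lemma~\ref{lem:structure} excludes $2143$ and $3142$, so suppose that $\tau$ occurs. In all three patterns $\rl5,\rl4,\rl6,\rl1$ appear in this order. Hence $\rl4$ is in some $\beta^i$ and $\rl1$ is in some $\beta^j$, with $i\le j$. If $i=j$, then $\rl6$ is also in $\beta^i$, and (V) puts the whole occurrence in block $i$, which is impossible. So $i<j$.

In (a), $\rl3$ is in $\beta^j$ by (P), and $\rl2$ is in block $j$ by (V). Since $\rl2$ precedes $\rl4$, it is in $\lambda^j$, and so block $j$ contains $2\mb13$. In (b), (P) puts $\rl{132}$ in $\beta^j$. In (c), $\rl2$ follows $\rl5$ and so is unmarked, and (P) puts $\rl{243}$ in $\beta^i$. Each conclusion contradicts the relevant condition.
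\end{proof}

Let $H$ count the reduced marked permutations in $\CC(\tau)$ that avoid $2\mb13$ in case (a), or $\mb132$ in cases (b) and (c), and put $h=xH$. Let $M$ count the marked permutations in $\CC(\tau)$ with at least one unmarked entry. Let $A$ count the permutations in $\CC(\tau)$ that are not increasing, each with its whole initial run marked. Lemma~\ref{lem:count}, with $G_0-1=(1-y)M$, $G=H$ and $V(y)=1/(1-y)$, gives
\begin{equation}\label{eq:A}
A=\frac{yM}{1-h}.
\end{equation}
In case (c) we first exchange block $0$ with the last nonempty block, which is a weight-preserving involution.

We can also compute $M$ from $A$. Take a permutation of length $n$ whose initial run has length $\ell$. If $\ell<n$, it contributes $\sum_{k=0}^{\ell}y^kx^{n-k}$ to $M$, and hence $x^{n+1}-y^{\ell+1}x^{n-\ell}$ to $(x-y)M$. If $\ell=n$, the sum stops at $k=n-1$, and the contribution to $(x-y)M$ is $x^{n+1}-xy^n$. Thus $(x-y)M=xF-yA-x/(1-y)$, and by \eqref{eq:A},
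\begin{equation}\label{eq:kernel}
\left(x-y+\frac{y^2}{1-h}\right)M=x\left(\frac1{1-g}-\frac1{1-y}\right).
\end{equation}
It remains to substitute a suitable series for $y$.

\bigskip

\texttt{Case 1:} $\tau=524361$ or $\tau=546132$.

\medskip

Every marked permutation avoiding $\mb132$ lies in $\CC(\tau)$. Indeed, each of $2143$, $3142$ and $\tau$ begins with a descent, so only its first entry could be marked, and its other entries contain $132$. An object counted by $H$ is therefore a $132$-avoiding permutation with any number of marked values inserted just above each of its values. So $H=C\bigl(x/(1-y)\bigr)$, which gives
\begin{equation}\label{eq:h}
h=x+\frac{h^2}{1-y}.
\end{equation}
Let $s$ be the series without constant term that satisfies $s=x+s^2/(1-s)$, and put $y=s$. Equation \eqref{eq:h} has only one solution without constant term, so $h$ becomes $s$. The left side of \eqref{eq:kernel} then vanishes. Hence $g=s$, which is \eqref{eq:goal}.\qed

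\bigskip

\texttt{Case 2:} $\tau=254613$.

\medskip

Here $h=x(1-y)/(1-y-g)$ by Lemma~\ref{lem:213}. Put $y=g$. The right side of \eqref{eq:kernel} vanishes, while $M(g)=x+\cdots$ does not, so $(g-x)(1-h)=g^2$. That is, $g(1-g)=x+(g-x)h$ with $h=x(1-g)/(1-2g)$, or
\begin{equation}\label{eq:common}
g=\frac{x}{1-g}+\frac{x(g-x)}{1-2g}.
\end{equation}
Multiplied by $(1-g)(1-2g)$, this becomes
\[
(1-g-x)\bigl(g(1-2g)-x(1-g)\bigr)=0.
\]
The first factor has constant term $1$, so \eqref{eq:common} implies \eqref{eq:goal}.\qed

\section{The class $\CC(263514)$}\label{sec:263514}

For this pattern we make use of the cap. An occurrence of $2\mb3514$ in a block forms $263514$ together with $p$, so we consider the set $\GG$ of marked permutations in $\CC(263514)$ that avoid $2\mb3514$.

\begin{lemma}\label{lem:263514}
A stacked permutation belongs to $\GG$ if and only if all its blocks belong to $\GG$, and its cap lies in $\CC(263514)$ and avoids $13\mb2$.
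\end{lemma}

\begin{proof}
An occurrence of $13\mb2$ in the cap forms $2\mb3514$ together with $p$ and an entry of $\beta^0$, so the conditions are necessary.

Assume that they hold. Lemma~\ref{lem:structure} excludes $2143$ and $3142$. In an occurrence of $263514$ the entry $\rl3$ is unmarked, so if $\rl2$ is marked we also have an occurrence of $2\mb3514$. It therefore suffices to rule out $2\mb3514$ and an entirely unmarked $263514$. Suppose that one of these occurs. If $\rl1$ were high, we would have a $263514$ in the cap. So $\rl1$ is in some $\beta^i$.

If $\rl4$ is high, it is one of the $q_j$. Then $\rl5$, being larger and further left, is in $\alpha$, and so is the unmarked entry $\rl3$ that precedes it. Thus $\rl{35}\mb\rl4$ is a $13\mb2$ in the cap, a contradiction.

If $\rl4$ is low, it is in $\beta^i$ by (P), so $\rl2$ and $\rl3$ are in block $i$ by (V). The first unmarked entry of the occurrence, which is $\rl2$ or $\rl3$, and the last entry $\rl4$ are now both in $\beta^i$. Hence the whole occurrence is in block $i$, again a contradiction.
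\end{proof}

Let $G(y)$ count the reduced members of $\GG$. Then $\GG$ is counted by $G/(1-y)$, and its trivial members by $F/(1-y)$. Rotation takes $13\mb2$ to $2\mb13$, and takes $\CC(263514)$ to $\CC(362415)$, so Lemma~\ref{lem:213} counts the rotated caps. Applying Lemma~\ref{lem:count} and multiplying by $1-y$, we get
\begin{equation}\label{eq:G}
G=F+\frac{y\,(G-1)}{1-xG-g}.
\end{equation}

Next, take a permutation in $\CC(263514)$ that is not increasing, and mark its whole initial run. The result is stacked, $\alpha$ is empty, and all blocks belong to $\GG$ by the observation that opened this section. Conversely, every such stacked permutation lies in $\CC(263514)$ by Lemma~\ref{lem:263514}. Using Lemma~\ref{lem:count} at $y=x$ and adding the increasing permutations, we find
\begin{equation}\label{eq:F}
F=\frac1{1-x}+\frac{x}{1-x}\cdot\frac{G(x)-1}{1-xG(x)}=\frac1{1-xG(x)}.
\end{equation}
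So $xG(x)=g$. Putting $y=x$ in \eqref{eq:G} and multiplying by $x$ now gives exactly \eqref{eq:common}, and hence \eqref{eq:goal}.\qed

\begin{remark}
The enumeration of $\CC(4132)$ obtained in~\cite{BB} also follows. By (P), a stacked permutation with $\alpha$ empty contains $4132$ if and only if some $\beta^i$ contains $132$. The computation \eqref{eq:F} therefore applies with $xG$ replaced by the series $h$ of \eqref{eq:h}, and the generating function of $\CC(4132)$ is
\[
\frac1{1-h(x)}=\frac{2}{1+x+\sqrt{(1-x)(1-5x)}}.
\]
\end{remark}

\section{The class $\CC(246135)$}\label{sec:246135}

In the last case the blocks and the cap trade roles: Lemma~\ref{lem:213} supplies the blocks, and the recursion runs through the cap. Let $\NN$ be the set of marked permutations in $\CC(246135)$ that avoid $24\mb13$.

\begin{lemma}\label{lem:246135}
A stacked permutation belongs to $\NN$ if and only if all its blocks lie in $\CC(246135)$ and avoid $2\mb13$, and its rotated cap belongs to $\NN$.
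\end{lemma}

\begin{proof}
Rotation fixes both $246135$ and $24\mb13$, so the last condition says that the cap lies in $\CC(246135)$ and avoids $24\mb13$. A $2\mb13$ in a block forms $24\mb13$ together with $p$. A $24\mb13$ in the cap forms $246135$ together with $p$ and an entry of $\beta^0$. So the conditions are necessary.

Assume that they hold. Lemma~\ref{lem:structure} excludes $2143$ and $3142$. In an occurrence of $24\mb13$ the entries $\rl1$ and $\rl3$ would be low, so (P) and (V) would put $\rl2\mb\rl{13}$ in one block. Finally, suppose that $246135$ occurs. The entry $\rl1$ is unmarked, and it is not high because the cap avoids $246135$. So $\rl1$ is in some $\beta^i$.

If $\rl3$ is high, then $\rl3$ and $\rl5$ are among the $q_j$. The entries $\rl4$ and $\rl6$, being larger than $\rl3$ and further left, are in $\alpha$. Thus $\rl{46}\mb\rl{35}$ is a $24\mb13$ in the cap, a contradiction.

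If $\rl3$ is low, it is in $\beta^i$ by (P), and $\rl2$ is in block $i$ by (V). This block avoids $2\mb13$, so $\rl2$ is in $\beta^i$. Then $\rl6$, which stands between $\rl2$ and $\rl1$, is in $\beta^i$ too. By (V) the whole occurrence is in block $i$, again a contradiction.
\end{proof}

Let $N(y)$ be the generating function of $\NN$. Its trivial members contribute $F/(1-y)$, so Lemmas~\ref{lem:count} and~\ref{lem:213} give
\begin{equation}\label{eq:N}
N(y)=\frac{F+y\,(H-1)\,N(xH)}{1-y},\qquad\text{where}\quad H=\frac{1-y}{1-y-g}.
\end{equation}
Given $F$, this equation has only one solution, since it expresses the terms of $N$ of each total degree through those of smaller total degree. To write the solution down, let $a$ and $b$ be the series in $x$ without constant term that are defined recursively by
\[
a=\frac{x}{1-b},\qquad b=\frac{g}{1-a}.
\]
We claim that
\begin{equation}\label{eq:Nsol}
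N(y)=\frac{F\,(1-b)}{1-b-y}.
\end{equation}
At $xH$ the proposed series takes the value $F/(1-aH)$, and
\[
\frac{H-1}{1-aH}=\frac{g}{(1-y)(1-a)-g}=\frac{b}{1-b-y}.
\]
The right side of \eqref{eq:N} thus becomes
\[
\frac{F}{1-y}\left(1+\frac{yb}{1-b-y}\right)=\frac{F\,(1-b)}{1-b-y},
\]
which proves the claim.

A permutation with only one marked entry cannot contain $24\mb13$, so the coefficient of $y$ in $N$ is $(F-1)/x$. By \eqref{eq:Nsol} this coefficient also equals $F/(1-b)=Fa/x$. Hence $a=(F-1)/F=g$, and
\[
x=a(1-b)=g-\frac{g^2}{1-g}.
\]
This is \eqref{eq:goal}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\begin{remark}
The series $a$ is the fixed point of the substitution $y\mapsto xH$, and iterating \eqref{eq:N} is how one arrives at \eqref{eq:Nsol}. Fixed points of iterated substitutions play a similar part in the work of Albert and Vatter~\cite{AV} on which~\cite{BP} relies.
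\end{remark}

\begin{thebibliography}{9}

\bibitem{AV}
M.~H. Albert and V.~Vatter, Generating and enumerating 321-avoiding and skew-merged simple permutations, \emph{Electron. J. Combin.} \textbf{20}(2) (2013), \#P44.

\bibitem{BB}
J.~Bloom and A.~Burstein, Egge triples and unbalanced Wilf-equivalence, \emph{Australas. J. Combin.} \textbf{64}(1) (2016), 232--251; arXiv:1410.0230.

\bibitem{BP}
A.~Burstein and J.~Pantone, Two examples of unbalanced Wilf-equivalence, \emph{J. Comb.} \textbf{6} (2015), 55--67; arXiv:1402.3842.

\bibitem{Egge}
E.~S. Egge, talk at the AMS Fall Eastern Sectional Meeting, 2012.

\bibitem{Knuth}
D.~E. Knuth, \emph{The Art of Computer Programming}, Vol.~1, Addison-Wesley, 1968.

\bibitem{MP}
S.~Miner and J.~Pantone, Completing the structural analysis of the $2\times4$ permutation classes, arXiv:1802.00483 (2018).

\end{thebibliography}

\end{document}
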